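\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Df}{\mathcal{D}}
\renewcommand{\div}{{\rm div}\,}
\allowdisplaybreaks

\begin{document}
\title{Heat generation by acoustic waves in materials with bounded coefficients: Finite-time blow-up in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Kelvin-Voigt system of thermoviscoelasticity with temperature-dependent viscosity is considered in a three-dimensional ball. A smooth, bounded, uniformly positive and isotropic viscosity law is constructed for which classical solutions develop unbounded temperatures in finite time, from smooth data of arbitrarily small energy. The result covers the model of Claes, Lankeit and Winkler for acoustic heating, as well as the thermodynamically consistent model with constant elasticity and thermal expansion. In the absence of thermal expansion, the basic integrability properties of weak solutions are moreover shown to be optimal within this class of laws.
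\end{abstract}

\section{Introduction}
In one space dimension, viscosity and heat conduction prevent singularities in large classes of thermoviscoelastic models (\cite{D}, \cite{DH}, \cite{RZ}). In three dimensions, global regular solutions are known for small data (\cite{Sh}) and for suitably growing heat capacities (\cite{PZ}). Most other large-data results provide weak or generalized solutions (\cite{BG}, \cite{R}, \cite{W4}), and leave open whether these can be singular.

Motivated by measurements in piezoceramics, Claes, Lankeit and Winkler \cite{CLW} admitted viscosities and elasticities which depend on the temperature. They constructed global generalized solutions for all bounded and uniformly positive laws. They also observed hot spots in simulations, and asked whether such effects belong to the equations or to the numerical scheme. Weak solutions of scalar relatives have since been found in \cite{W1} and \cite{MG}, and regular one-dimensional solutions, under additional hypotheses on the viscosity, in \cite{W2}, \cite{Me} and \cite{MW}.

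The closest precedent for the present work is \cite{W3}. There, temperature blow-up is proved in a scalar model whose coefficient $\gamma$ grows so fast that $\int^\infty d\xi/\gamma(\xi)<\infty$, that is, so fast that already the ODE $\theta'=\gamma(\theta)$ blows up. Whether a {\em bounded} law can cause a singularity of any kind is recorded as unknown in \cite{MW}, in a discussion of the one-dimensional version. We show that in the three-dimensional system it can.

\medskip\noindent
{\bf Modeling background.}\quad
Let $u$ be the displacement and $\Theta$ the temperature of a Kelvin-Voigt solid with viscosity tensor $\gamma$, elasticity tensor $E$, conductivity $D>0$ and thermal expansion coefficient $\beta\in\R$. For a clamped and cooled body, the balance laws read
\begin{equation}\tag{1.1}
\left\{\begin{array}{ll}
u_{tt}=\div\big(\gamma(\Theta):\na^s u_t+E(\Theta):\na^s u\big)-\beta\na\Theta, & x\in\Om,\ t>0,\\[1mm]
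\Theta_t=D\Delta\Theta+\langle\gamma(\Theta):\na^s u_t,\na^s u_t\rangle-\beta\Theta\,\div u_t,\quad & x\in\Om,\ t>0,\\[1mm]
u=0,\quad\Theta=0, & x\in\pa\Om,\ t>0,
\end{array}\right.
\end{equation}
where $\na^s$ is the symmetrized gradient. The choice $E=a\gamma$, $\beta=0$ gives the model of \cite{CLW} with unit heat capacity. For constant $E$ one obtains the classical model, which obeys the local balances of energy and entropy.

\medskip\noindent
{\bf Specifying the material law. Main results.}\quad
Our viscosities are isotropic. They act on symmetric matrices $X$ by
\begin{equation}\tag{1.2}
\gamma(\xi):X=\gamma_0\big\{(1-\lambda(\xi))X+\lambda(\xi)({\rm tr}\,X)I\big\},
\qquad \gamma_0>0,\quad \lambda\in C^\infty\big(\R;(-\tfrac12,1)\big)\ \mbox{1-periodic}.
\end{equation}
The eigenvalues of $\gamma$ are $\gamma_0(1-\lambda)$ and $\gamma_0(1+2\lambda)$. Thus $\gamma$ is uniformly positive definite on symmetric matrices, and bounded together with all its derivatives. We assume that
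\begin{equation}\tag{1.3}
\left\{\begin{array}{l}
E \mbox{ is smooth, bounded and isotropic},\\[1mm]
v_0=\vp_0(|x|)\frac{x}{|x|}\in C_0^\infty(\R^3;\R^3) \mbox{ does not vanish identically},\\[1mm]
\theta_0\in C_0^\infty(\R^3) \mbox{ is radial and radially nonincreasing, with } \Delta\theta_0(0)<0,
\end{array}\right.
\end{equation}
and prescribe
\begin{equation}\tag{1.4}
u(x,0)=0,\qquad u_t(x,0)=v_0(x/\eps),\qquad\Theta(x,0)=A\,\theta_0(x/\eps).
\end{equation}

\begin{theo}\label{T1.1}
Let $\Om\subset\R^3$ be a ball centered at the origin, and let $D>0$. There exists $\gamma$ of the form (1.2) with the following property. Whenever $\beta\in\R$ and (1.3) holds, one can find $\delta>0$ such that for all $A\ge1/\delta$ and $\eps\in(0,\delta/A]$, the classical solution of (1.1), (1.4) has a maximal existence time $T_{max}\le\eps^2/\gamma_0$, and
\[
\limsup_{t\nearrow T_{max}}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}=\infty.
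\]
\end{theo}

The velocity $v_0$ may be arbitrarily small, and the total initial energy is $O(A\eps^3)$.

When $\beta=0$, radial global weak solutions exist (Lemma \ref{L2.3}). They satisfy $u_t\in L^2((0,T);W^{1,2}(\Om))$ and hence, by heat semigroup estimates, $\Theta\in L^1((0,T);L^s(\Om))$ for all $s<3$. Neither threshold can be raised within the class (1.2).

\begin{theo}\label{T1.2}
Let $\Om$ and $D$ be as above, and let $\beta=0$, $p>2$ and $s>3$. There exists $\gamma$ of the form (1.2) with the following property. Whenever (1.3) holds, one can find $\delta>0$ such that for all $A\ge1/\delta$ and $\eps\in(0,\delta/A]$, every radial global weak solution of (1.1), (1.4) satisfies
\[
\int_0^T\|\na u_t\|_{L^p(\Om)}^2\,dt=\infty
\quad\mbox{and}\quad
\int_0^T\|\Theta\|_{L^s(\Om)}\,dt=\infty,
\qquad T:=2\eps^2/\gamma_0.
\]
\end{theo}

In both theorems $\lambda$ is a smoothed square wave which changes sign, and $\gamma_0/D$ is small. These laws are not meant to describe a particular ceramic, and we make no claim about constant or monotone coefficients, or about lower dimensions. The results show that smoothness, boundedness, positivity and thermodynamic consistency together do not suffice for a large-data regularity theory in three dimensions.

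\medskip\noindent
{\bf Main ideas.}\quad
Where $\Theta$ is steep, $\gamma(\Theta)$ describes a finely layered medium. Isotropic layers act as an anisotropic material (\cite{B}), and radially anisotropic media can have unbounded equilibria, as in the examples of De Giorgi \cite{DG} and Ne\v{c}as and \v{S}t\'{\i}pl \cite{NS}. In our case the radial velocity in the layered region obeys
\[
\vp_t=\Delta\vp+\Big(\frac14-\nu^2\Big)\frac{\vp}{|x|^2}\qquad\mbox{with some }\nu\in\Big(0,\frac12\Big).
\]
This is the equation of Baras and Goldstein \cite{BaG}, whose solutions behave like $|x|^{\nu-1/2}$. Such a velocity produces more heat near the origin, and hence more layers.

In known examples of parabolic blow-up such as \cite{Mo}, the coefficients are fitted to a prescribed singular solution. Here the solution has to create the layers itself, and it fails to do so where $\Theta$ is flat. In Section \ref{S4} we show that in a limit problem with large $D$, a small core without layers is forced to shrink to a point.

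To reach this limit problem, we argue by contradiction and select a scale which almost maximizes a weighted norm of the dissipation (Section \ref{S6}). At that scale elastic and thermal stresses are negligible (Section \ref{S7}). The law is chosen so that the layered state concentrates dissipation almost as strongly as the energy identity permits. A rigidity property (Section \ref{S5}) then forces the solution to be close to the singular profile at the selected scale.

\medskip\noindent
{\bf Notation.}\quad
We write $r=|x|$, $e_r=x/r$, $B_R=\{r<R\}$, $Q_R(t)=B_R\times(t-R^2,t)$, $Q_R=Q_R(0)$ and $d(x,t)=|x|+|t|^{1/2}$. Unless indicated otherwise, integrals are taken with respect to $dx$ or $dx\,dt$. For a nonnegative function or measure $f$, the mass of a set $U$ is denoted by $f(U)$. The fundamental solution of $\pa_t-D\Delta$ is $G$, and $*$ is space-time convolution, with sources extended by zero. We put $\vp_\pm=\max\{\pm\vp,0\}$.

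\section{Radial solutions. Local existence and extensibility}
Replacing $(t,u,D,E,\beta)$ by $(\gamma_0t,\gamma_0u,D/\gamma_0,E/\gamma_0^2,\beta/\gamma_0)$, we may assume that $\gamma_0=1$, and are then free to choose $D$.

We fix $\nu_0\in(0,\frac12)$ and first consider the linear equation
\begin{equation}\tag{2.1}
v_t=\div\big\{(1-\lambda)\na^s v+\lambda(\div v)I+F\big\}.
\end{equation}
Here $F\in L^2$ is a rotation-equivariant symmetric matrix field, and $\lambda=\lambda(r,t)$ is any measurable function such that
\[
y:=2\lambda-\tfrac12\quad\mbox{and}\quad q:=\tfrac94-y^2\qquad\mbox{satisfy}\qquad q\ge\nu_0^2.
\]
This confines $\lambda$ to a compact subset of $(-\frac12,1)$. By a solution we mean a weak solution $v=\vp(r,t)e_r$ with $v\in L^\infty L^2$ and $\na v\in L^2$. Its radial viscous stress and its dissipation are
\begin{equation}\tag{2.2}
\sigma=\vp_r+\Big(y+\frac12\Big)\frac{\vp}{r}
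\qquad\mbox{and}\qquad
W=(1-\lambda)|\na v|^2+\lambda(\div v)^2=\sigma^2+q\frac{\vp^2}{r^2}.
\end{equation}
In particular, $W$ is comparable to $|\na v|^2=\vp_r^2+2\vp^2/r^2$. The energy identity is
\begin{equation}\tag{2.3}
\tfrac12(\vp^2)_t+W=\div(\vp\sigma e_r)+v\cdot\div F.
\end{equation}
If $F=0$, then
\begin{equation}\tag{2.4}
\vp_t=\sigma_r+\Big(\frac32-y\Big)\frac{\sigma}{r}-q\frac{\vp}{r^2}\qquad\mbox{for } r>0,
\end{equation}
and testing (2.1) by multiples of $\vp_-e_r$ gives
\begin{equation}\tag{2.5}
\tfrac12(\vp_-^2)_t+\nu_0^2\frac{\vp_-^2}{r^2}\le-\div(\vp_-\sigma e_r).
\end{equation}
If in addition $\lambda$ is constant, then (2.1) reduces to $v_t=\Delta v$.

Away from the origin, estimates are available for all these coefficients. Let
\[
Z_R(t):=\{\tfrac R2<r<2R\}\times(t-R^2,t),\qquad Z'_R(t):=\{\tfrac R4<r<4R\}\times(t-4R^2,t).
\]

\begin{lem}\label{L2.1}
Let $v$ solve (2.1) with $F=0$ in $Z'_R(t)$, and let $1\le p<\infty$. With constants depending only on $\nu_0$ and, where indicated, on $p$, we have
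\begin{gather}
\sup_{Z_R(t)}\vp_\pm^2\le C\fint_{Z'_R(t)}\vp_\pm^2,\qquad
R^2\Big(\fint_{Z_R(t)}W^p\Big)^{1/p}\le C(p)\fint_{Z'_R(t)}\vp^2,\tag{2.6}\\
\min_{R/2\le r\le2R}\vp(r,t)\ge c\max_{R/2\le r\le2R}\vp(r,t-R^2)-C\sup_{Z'_R(t)}\vp_-.\tag{2.7}
\end{gather}
Likewise, the $L^2$ norm of $\vp$ controls its local $C^{2/3,1/3}$ norms in $\{r>0\}$.
\end{lem}
\proof
By scaling let $R=1$. Then (2.4) is a scalar uniformly parabolic equation in divergence form with bounded coefficients. The first estimate in (2.6) is the local boundedness theorem in \cite{AS}. The Harnack inequality for inhomogeneous equations from the same paper, applied to $\vp+\sup\vp_-$, gives (2.7). Moreover, even for nonzero $F$,
\begin{equation}\tag{2.8}
\vp_t-\vp_{rr}=(f_1)_r+f_2,\qquad|f_1|\le C(|\vp|+|F|),\quad|f_2|\le C(|\vp_r|+|\vp|+|F|).
\end{equation}
For $F=0$, local $L^p$ theory for the one-dimensional heat equation (\cite{LSU}) therefore lifts $\vp_r$ from $L^2$ to $L^6$, and then to every $L^p$. This yields the remaining claims.
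\qed

\begin{defi}
Let $\beta=0$. A {\em global weak solution} of (1.1), (1.4) is a pair $(u,\Theta)$ such that $u\in W^{1,2}_{loc}([0,\infty);W_0^{1,2}(\Om))$ and $u_t\in C^0([0,\infty);L^2(\Om))$, that $u$ attains its initial data and solves the first equation in distributions, and that $\Theta$ is given by the Duhamel formula for the Dirichlet heat semigroup on $L^1(\Om)$.
\end{defi}

In the next two lemmas we assume (1.2) and (1.3), and that the data in (1.4) are supported in $\Om$.

\begin{lem}\label{L2.3}
If $\beta=0$, then a radial global weak solution exists.
\end{lem}
\proof
Given a radial $0\le\tilde\Theta\in L^1(\Om\times(0,T))$, solve the first equation with coefficients evaluated at $\tilde\Theta$, and then the heat equation with the resulting source. By the energy estimate and Gronwall's lemma, this source is bounded in $L^1$ independently of $\tilde\Theta$. Hence the map $\tilde\Theta\mapsto\Theta$ has precompact range in $L^1$. If $\tilde\Theta_j\to\tilde\Theta$, then the coefficients converge boundedly in measure, and the energy estimate for differences gives $\na u_{jt}\to\na u_t$ in $L^2$. So the map is continuous, and Schauder's theorem applies. The same compactness allows us to let $T\to\infty$.
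\qed

\begin{lem}\label{L2.4}
For each $\beta\in\R$, the problem (1.1), (1.4) has a unique maximal classical solution on some interval $[0,T_{max})$. It is radial, with $\Theta\ge0$. If $T_{max}<\infty$, then $\Theta$ is unbounded in $\Om\times(0,T_{max})$.
\end{lem}
\proof
Let $v=u_t$, and treat the elastic term as a Volterra perturbation. Maximal regularity (\cite{DHP}) and the contraction principle give a unique local solution with $(v,\Theta)\in W^{2,1}_p$, $p>5$, which continues as long as this norm stays finite. It is classical by Schauder theory and radial by uniqueness, and $\Theta\ge0$ by the maximum principle.

Suppose that $T=T_{max}<\infty$ and that $\Theta$ is bounded. Then $v$ solves (2.1) with $F=E(\Theta):\na u-\beta\Theta I$, and is bounded in the energy space. Let $\mu(R,t)^2:=\fint_{Q_R(t)}|v|^2$.

{\em Step 1.} There are $\vartheta\in(0,\frac14)$ and $\eta>0$ such that if $\fint_{Q_R(t)}|\lambda(\Theta)-\lambda(\xi)|\le\eta$ for some constant $\xi$, then
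\begin{equation}\tag{2.9}
\mu(\vartheta R,t)\le\vartheta^{3/4}\mu(R,t)+CR\Big(\fint_{Q_R(t)}|F|^2\Big)^{1/2}.
\end{equation}
Indeed, after subtracting the solution of (2.1) with zero parabolic boundary values we may take $F=0$. For constant $\lambda$, the field $v$ is caloric and odd, so that $\mu(\vartheta R,t)\le C_1\vartheta\mu(R,t)$. We choose $\vartheta$ with $C_1\vartheta<\vartheta^{3/4}$. The existence of $\eta$ then follows by contradiction from the Caccioppoli inequality and the Aubin-Lions lemma.

{\em Step 2.} Fix a small $R_0$. Uniformly in $t\in[\frac T2,T)$, the hypothesis of Step 1 fails only for boundedly many of the radii $R=\vartheta^kR_0$. To see this, choose $c_1$ such that $\hat\Theta:=\Theta+c_1t$ satisfies $f:=\hat\Theta_t-D\Delta\hat\Theta\ge0$. Let $G_\Om$ be the backward Dirichlet Green function with pole $(0,t)$. Green's formula for $\hat\Theta$ and for $(\sup\hat\Theta-\hat\Theta)^2$ gives $\iint(f+|\na\Theta|^2)G_\Om\le C$.

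For fixed $\eta'>0$ and small $R$, we have $G_\Om\ge c(\eta')R^{-3}$ on $U_R:=B_R\times(t-R^2,t-\eta'R^2)$, and these sets have bounded overlap. Thus $(f+|\na\Theta|^2)(U_R)\le\eta'R^3$ with boundedly many exceptions. By Poincar\'e's inequality and the equation, $\hat\Theta$ then has mean oscillation $O(\sqrt{\eta'})$ on $U_R$. Being bounded, it has the same property on $Q_R(t)$. It remains to take $\eta'$ small.

{\em Step 3.} For $\frac T2<T_1<T_2<T$ let
\begin{align*}
Y&:=\sup_{R\le R_0,\ T/2\le t\le T_2}R^{1/2}\Big(\fint_{Z_R(t)}|\na v|^6\Big)^{1/6}+\|\na v\|_{L^6((\Om\setminus B_{R_0})\times(0,T_2))},\\
K&:=\sup_{R>0,\ t\le T_2}\|F(\cdot,t)\|_{L^6(\Om\cap\{R/2<r<2R\})}.
\end{align*}
The last term in (2.9) is at most $CKR^{1/2}$. Iterating (2.9), and using $\mu(\vartheta R,t)\le\vartheta^{-5/2}\mu(R,t)$ at the exceptional radii, we obtain $\mu(R,t)\le C(1+K)R^{1/2}$. The local $L^6$ estimate for (2.8), valid also up to $\pa\Om$, then gives $Y\le C(1+K)$. On the other hand, $u(t)=u(T_1)+\int_{T_1}^tv$ implies that $K\le C(T_1)+C(T-T_1)^{5/6}Y$. Fixing $T_1$ close to $T$, we see that $Y$ is bounded independently of $T_2$.

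Consequently $W\in L^s(\Om\times(0,T))$ for all $s<3$, and taking $s>\frac52$ shows that $\Theta$ is H\"older continuous up to $t=T$. The $L^p$ theory for divergence-form systems with continuous coefficients (\cite{DK}) and Gronwall's lemma yield $\na v\in L^p$ for all $p<\infty$. Then first $\Theta$ and next $v$ belong to $W^{2,1}_p(\Om\times(0,T))$, which contradicts maximality.
\qed

\section{Homogenization along temperature gradients}
From now on, the law $\lambda$ in (1.2) is such that the periodic functions $y=2\lambda-\frac12$ and $q=\frac94-y^2$ satisfy
\begin{equation}\tag{3.1}
q\ge\nu_0^2,\qquad\int_0^1y(\xi)\,d\xi=0,\qquad\int_0^1q(\xi)\,d\xi=\nu^2\quad\mbox{with some }\nu\in(\nu_0,\tfrac12).
\end{equation}
By smoothing a square wave with values $y=\pm(\frac94-\nu_0^2)^{1/2}$, we can achieve this with $\nu$ arbitrarily close to $\nu_0$. The effective equations will be
\begin{equation}\tag{H}
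\sigma=\vp_r+\frac{\vp}{2r},\qquad
\vp_t=\Delta\vp+\Big(\frac14-\nu^2\Big)\frac{\vp}{r^2},\qquad
W=\sigma^2+\nu^2\frac{\vp^2}{r^2}.
\end{equation}
They have the singular steady state $\vp_*=r^{\nu-1/2}$, with $W_*=2\nu^2r^{2\nu-3}$.

The following is a parabolic variant of the compensated compactness argument for laminates (\cite{MT}).

\begin{lem}\label{L3.1}
Let $v_j$ solve (2.1) in a cylinder $Q=B_R\times(t_1,t_2)$, with $\na v_j$ bounded and $F_j\to0$ in $L^2(Q)$.

i) Along a subsequence, $\vp_j\to\vp$ in $L^2(Q)$, $\sigma_j\rightharpoonup\sigma$ in $L^2(Q)$ and $W_j\rightharpoonup W$ as measures. In $\{r>0\}$, $\vp$ is continuous and $W$ is a function. The limit satisfies $W\ge\sigma^2+\nu_0^2\vp^2/r^2$, (2.3) with $F=0$, and (2.5)--(2.7).

ii) Suppose in addition that the coefficients are $\lambda(N_j\theta_j+c_j)$, with numbers $N_j\to\infty$ and $c_j$. Assume that $\pa_r\theta_j\to\vartheta$ in $L^{6/5}_{loc}(Q)$, and that for each compact $U\subset Q$ and all small $\tau>0$,
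\begin{equation}\tag{3.2}
\|\theta_j(\cdot,\cdot+\tau)-\theta_j\|_{L^1(U)}\le C(U)\tau^{3/4}.
\end{equation}
Then (H) holds in every open subset of $Q\cap\{r>0\}$ in which $\vartheta\ne0$ a.e.
\end{lem}
\proof
The solution of (2.1) with forcing $F_j$ and zero parabolic boundary values tends to $0$ in the energy norm. Subtracting it changes none of the limits, so we may assume that $F_j=0$. Part i) then follows from the Aubin-Lions lemma, Lemma \ref{L2.1} and lower semicontinuity.

For ii), let $\hat y$ be a periodic primitive of $y$, and let $Y_j:=\hat y(N_j\theta_j+c_j)/N_j$. Then $Y_j\to0$ uniformly and $\pa_rY_j=y_j\pa_r\theta_j$. So each weak limit of $y_j$ vanishes a.e.\ in $\{\vartheta\ne0\}$. In the same way, $q_j\rightharpoonup\nu^2$ there.

We claim that also $y_j\sigma_j\rightharpoonup0$ there. Let $\chi$ be a radial test function supported in $Q\cap\{r>0\}$, and let $m_\tau$ denote an even mollification in time at scale $\tau$. We use the identity $m_\tau^2-m_{2\tau}^2=(m_\tau+m_{2\tau})(m_\tau-m_{2\tau})$, the H\"older bound from Lemma \ref{L2.1} and (3.2). They give
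\[
\Big|\iint\vp_j\,\pa_t(m_\tau^2-m_{2\tau}^2)(\chi Y_j)\,dr\,dt\Big|\le C\tau^{-2/3}\min\{N_j^{-1},\tau^{3/4}\}.
\]
The sum of these bounds over small dyadic $\tau$ tends to $0$ as $j\to\infty$. We test (2.4) by $m_\tau^2(\chi Y_j)$ and let first $\tau\searrow0$ and then $j\to\infty$. This shows that $\iint\chi\sigma_jy_j\pa_r\theta_j\,dr\,dt\to0$. As $\sigma_j$ is bounded in $L^6$ on the support of $\chi$, the claim follows.

Passing to the limit in the first identity of (2.2) and in (2.4) gives the first two equations in (H). The third follows from these and (2.3).
\qed

Heat potentials satisfy the hypotheses on $\theta_j$.

\begin{lem}\label{L3.2}
Let $f_j\in L^1(\R^3\times(-\infty,0))$ satisfy $|f_j|(Q_S)\le CS^{7/2}$ for all $S\ge1$, and let $f_j\rightharpoonup f$ as measures. Then the functions $G*f_j$ satisfy (3.2), and $\na G*f_j\to\na G*f$ in $L^{6/5}_{loc}(\R^3\times(-\infty,0))$.
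\end{lem}
\proof
We have $|\na G|\le Cd^{-4}$ and $|G_t|\le Cd^{-5}$. On a fixed compact set, the part of $f_j$ outside $Q_S$ thus contributes $O(S^{-1/2})$ to the first derivatives of $G*f_j$. For the remaining part, note that $\na G\in L^{6/5}_{loc}$, so that convolution with $\na G$ is compact from compactly supported measures to $L^{6/5}_{loc}$. Moreover, $G(\cdot,\cdot+\tau)-G=O(\tau|\ln\tau|)$ in $L^1_{loc}$.
\qed

\section{Persistence of the singular profile in a limit problem}\label{S4}
The next definition collects what we shall know about blow-up limits. No equation is imposed where the heat flux fails to point outward.

\begin{defi}
A {\em limit state} consists of radial functions $\vp,\sigma\in L^2(Q_{10})$ and a radial measure $W\ge0$ on $\R^3\times(-\infty,0)$, with $\int(1+d)^{-4}dW<\infty$, such that
\begin{itemize}
\item[i)] in $Q_{10}$, $W$ is a function and the properties of the limit in Lemma \ref{L3.1} i) hold;
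\item[ii)] (H) holds in the part of $Q_4\cap\{r>0\}$ where $J:=-D\,e_r\cdot(\na G*W)$ is positive.
\end{itemize}
\end{defi}

By (2.6), $J$ is continuous in $Q_4\cap\{r>0\}$. We measure the distance from the singular state by
\[
{\rm dist}(\vp,W):=\iint_{Q_{10}}|\vp-\vp_*|^2+\int(1+d)^{-4}\,d|W-W_*|.
\]
All constants in this section depend only on $\nu_0$. We first show that a thin shrinking core cannot disturb the profile much, even at its own edge.

\begin{lem}\label{L4.2}
There are positive constants $\Lambda$, $\kappa\le1/\Lambda\le1$, $\eta_0$, $c_0$ and $C_0$, independent of $D$, with the following property. Let $t_0\in(-\frac12,0)$, $t_*\in[-\frac34,t_0)$ and $\rho(t):=\kappa(t_0-t)$. Suppose that a limit state with ${\rm dist}(\vp,W)\le\eta_0$ satisfies (H) in $\{\rho(t)<r<3,\ -2<t<t_*\}$. Then for $t\in[-1,t_*]$,
\begin{align}
\int_{B_R}\vp^2(\cdot,t)\le C_0R^{2+2\nu}&\qquad\mbox{if }\Lambda\rho(t)\le R\le1,\tag{4.1}\\
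c_0\vp_*(r)\le\vp(r,t)\le C_0\vp_*(r)&\qquad\mbox{if }\rho(t)/8\le r\le\tfrac12.\tag{4.2}
\end{align}
\end{lem}
\proof
{\em Step 1: A Gaussian energy estimate.} Let $\chi$ be a smooth cutoff with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$, and put
\[
w:=\vp-\chi(r/\rho(t))\vp_*,\qquad g:=w/\vp_*.
\]
For $r>\rho$, $w$ solves the second equation in (H) with a source $f$ supported in $\{2\rho\le r\le3\rho\}$, where $|f|\le C\rho^{\nu-5/2}$. Hence in $B_3\times(-2,t_*)$,
\begin{equation}\tag{4.3}
\tfrac12(w^2)_t+W_w=\div(w\sigma_we_r)+fw.
\end{equation}
Here $(\sigma_w,W_w)=(\sigma,W)$ for $r<2\rho$, while for $r>\rho$ these quantities are computed from $w$ as in (H).

Fix $\hat t\in[-\frac32,t_*]$ and $R\in[\Lambda\rho(\hat t),1]$. For $t\in(-2,\hat t\,]$ let
\[
\tau:=\hat t+R^2-t,\qquad\Phi:=\tau^{-1-\nu}e^{-r^2/4\tau}\,(1-\chi(r)),\qquad N(t):=\int_0^3w^2\Phi\,r^2dr.
\]
Since $\rho\le R/\Lambda+\kappa\tau$ and $R^2\le\tau\le3$, we have
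\begin{equation}\tag{4.4}
\frac{\rho}{\sqrt\tau}\le\frac1\Lambda+2\kappa
\qquad\mbox{and}\qquad
\int_{-2}^{\hat t}\rho^{2\nu}\tau^{-1-\nu}dt\le C(\Lambda^{-2\nu_0}+\kappa^{2\nu_0}).
\end{equation}
By (4.3),
\[
\tfrac12N'=\int_0^3\big\{\tfrac12w^2\Phi_t-W_w\Phi-w\sigma_w\Phi_r+fw\Phi\big\}r^2dr.
\]
For $r<2\rho$, the first and third terms are at most $C\rho^2\tau^{-1}W\Phi$. So the integrand is nonpositive there if $\Lambda$ is large and $\kappa\le1/\Lambda$. For $r>2\rho$, with $\Psi:=r^{2\nu}g^2$ we compute
\[
r^2w^2=r\Psi,\qquad r^2W_w=r^{1+2\nu}g_r^2+\nu\Psi_r,\qquad r^2w\sigma_w=\tfrac r2\Psi_r.
\]
We integrate by parts, using that $\Phi_r\le0$ at $r=2\rho$, and that $\Phi_t+\Phi_{rr}+\frac{1+2\nu}{r}\Phi_r=0$ for $r<2$. With
\[
I:=\int_{2\rho}^{\sqrt\tau}r^{1+2\nu}g_r^2\,dr\qquad\mbox{and}\qquad\mu:=(2\rho)^\nu\max_{2\rho\le r\le3\rho}|g|,
\]
this gives
\[
\tfrac12N'\le\tau^{-1-\nu}\big\{-e^{-1/4}I+\nu\mu^2+C\rho^\nu\mu\big\}+C\int_{2<r<3}w^2.
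\]
At some point of $[\frac12\sqrt\tau,\sqrt\tau]$ we have $g^2\le CN$. The Cauchy-Schwarz inequality thus shows that $\mu\le(I/2\nu)^{1/2}+C\rho^\nu N^{1/2}$. As $e^{-1/4}>\frac12$, the terms containing $I$ can be absorbed, and
\[
N'\le C\rho^{2\nu}\tau^{-1-\nu}(1+N)+C\int_{2<r<3}w^2.
\]
At some time in $(-2,-\frac74)$ we have $N\le C(\eta_0+\kappa^2)$. By Gronwall's lemma and (4.4),
\begin{equation}\tag{4.5}
\int_{B_R}|\vp(\cdot,\hat t)-\vp_*|^2\le C\omega R^{2+2\nu},\qquad\omega:=\eta_0+\kappa^{2\nu_0}+\Lambda^{-2\nu_0}.
\end{equation}
This holds first for a.e.\ $\hat t$, and then for all $\hat t$ by continuity and Fatou's lemma. It contains (4.1).

{\em Step 2: The outer region.} Let $t\in[-\frac54,t_*]$ and $\Lambda\rho(t)\le r\le\frac12$. For $s\in(t-r^2,t)$ we have $\Lambda\rho(s)\le2r$. Interior estimates for (H) on $(\frac r2,2r)\times(t-r^2,t)$ and (4.5) therefore give $|\vp-\vp_*|\le C\omega^{1/2}\vp_*$ at $(r,t)$. We now fix $\Lambda$ so large that, for all small $\kappa$ and $\eta_0$,
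\begin{equation}\tag{4.6}
\tfrac12\vp_*\le\vp\le2\vp_*\qquad\mbox{if }\Lambda\rho(t)\le r\le\tfrac12\mbox{ and }-\tfrac54\le t\le t_*.
\end{equation}

{\em Step 3: The edge of the core.} For small $\kappa$, $\rho$ changes by at most a factor $2$ during time intervals of length $C\Lambda^2\rho^2$. The upper bound in (4.2) hence follows from (4.5), (4.6) and (2.6).

By (4.6) and (2.5), the function $n(t):=\int_{B_{1/4}}\vp_-^2$ satisfies $n'\le-2\nu_0^2(\Lambda\rho)^{-2}n$ on $(-\frac54,t_*)$. Therefore $n(t)\le Ce^{-c/(\kappa\rho(t))}$ for $t\ge-\frac98$. According to (2.6),
\[
\vp_-\le C\rho^{-3/2}e^{-c/(\kappa\rho)}\le C\kappa\vp_*\qquad\mbox{if }\rho/64\le r\le8\Lambda\rho\mbox{ and }-\tfrac{17}{16}\le t\le t_*.
\]
Starting from (4.6), we reach all radii in $[\rho/8,\Lambda\rho]$ by applying (2.7) a number of times that depends only on $\Lambda$. This gives $\vp\ge(c-C\kappa)\vp_*$ there for $t\ge-1$, and it remains to fix $\kappa$ small.
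\qed

The next lemma is the only place where $D$ must be large. Heat produced inside a sphere flows outward through it, whereas stationary radial sources outside the sphere cause no flux through it.

\begin{lem}\label{L4.3}
There are $D_0\ge1$ and $r_1>0$ such that if $D=D_0$, then under the hypotheses of Lemma \ref{L4.2} we have $J(r_*,t_*)>0$ whenever $\rho(t_*)\le r_*\le r_1$.
\end{lem}
\proof
For large $D$, let $S:=D^2\ge\Lambda$, $\delta:=D^{-1/10}$ and $r_1:=\delta/(8S^2)$. Constants below are independent of $D$. We rescale parabolically so that $(r_*,t_*)$ becomes $(1,0)$ and $\vp_*$ is unchanged. This multiplies $J$ by $r_*^{2-2\nu}$. In $Q_{2S}$, (H) then holds for $r>1+\frac\delta2$, and (4.2) holds for $r\ge\frac14$. For a unit vector $x$,
\[
J(1,0)=\int_{\R^3\times(0,\infty)}D\,k(x-z,Ds)\,dW(z,-s),\qquad
k(\zeta,\tau):=\frac{\zeta\cdot x}{2\tau}\,\frac{e^{-|\zeta|^2/4\tau}}{(4\pi\tau)^{3/2}},
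\]
where $|k|\le Cd^{-4}$. We split the integral into four parts.

{\em Outside $Q_S$.} The Caccioppoli inequality implied by (2.3), combined with (4.1), gives $W(Q_R)\le CR^{2+2\nu}$ for $S\le R\le1/(4r_*)$. Farther out we use ${\rm dist}(\vp,W)\le\eta_0$. Since $2-2\nu\ge1$, this part is bounded in modulus by $CD(S^{-1}+r_*)\le C/D$.

{\em In $Q_S$, with $|z|\le1$.} Here $k\ge0$. Moreover $W\ge\nu_0^2\vp^2/r^2\ge c$ for $\frac12<|z|<1$. The times $\frac1D<s<\frac2D$ alone thus contribute at least some $c_1>0$.

{\em In $Q_S$, with $1<|z|<1+\delta$.} Let $p=80$. By (2.6), $W$ is bounded in $L^p$ on this shell during each unit time interval. The times $s>1$ contribute at most $C/D$. The $L^{p'}$ norm of the kernel over the shell and the times $s<1$ is at most
\[
CD^{1/p}\Big(\int_{1<|z|<1+\delta}|x-z|^{2-4p'}dz\Big)^{1/p'}\le CD^{1/p}\delta^{\frac{5-4p'}{3p'}}\le CD^{1/80}\delta^{1/4}=CD^{-1/80},
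\]
where we replaced the shell by a ball of equal volume centered at $x$.

{\em In $Q_S$, with $|z|\ge1+\delta$.} Interior estimates for (H) give $W\le C\delta^{-2}|z|^{2\nu-3}$ and $|W_t|\le C\delta^{-4}|z|^{2\nu-5}$. Hence
\[
\big|W(z,-s){\bf1}_{\{s<S^2\}}-W(z,0)\big|\le C\delta^{-4}|z|^{-3}s^{1/2}\qquad\mbox{for all }s>0.
\]
By Newton's shell theorem, the stationary source $W(z,0){\bf1}_{\{1+\delta\le|z|<S\}}$ contributes zero. So this part is bounded in modulus by
\[
C\delta^{-4}D^{-1/2}\int_{|z|>1}|x-z|^{-1}|z|^{-3}dz\le CD^{-1/10}.
\]
Altogether $J(1,0)\ge c_1-CD^{-1/80}$, which is positive for large $D$.
\qed

From now on we fix $D:=D_0$.

\begin{prop}\label{P4.4}
There is $\eta>0$ such that each limit state with ${\rm dist}(\vp,W)\le\eta$ satisfies $\vp\ge c_0\vp_*$ for $0<r<\frac12$ and $-\frac12<t<0$.
\end{prop}
\proof
The flux generated by $W_*$ is $\nu r^{2\nu-2}$. Let $U:=\{\min\{\frac\kappa4,r_1\}\le r\le3,\ -2\le t<0\}$. Near $U$, the difference $W-W_*$ is bounded in $L^{12}$ by (2.6) and is $O(\eta)$ in $L^1$. So it is small in $L^6$. Distant sources change $J$ by $O(\eta)$. Therefore $J>0$ on $U$ if $\eta\le\eta_0$ is small.

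Fix $t_0\in(-\frac12,0)$ and let $\rho(t)=\kappa(t_0-t)$. Suppose that there is a first time $t_*\in[-2,t_0)$ at which $J(r_*,t_*)\le0$ for some $r_*\in[\rho(t_*),3]$. Since $(r_*,t_*)\notin U$, we have $t_*>-\frac34$ and $r_*<r_1$. By the definition of a limit state, the hypotheses of Lemma \ref{L4.2} hold, and Lemma \ref{L4.3} gives a contradiction. Thus Lemma \ref{L4.2} applies for all $t_*\in[-\frac34,t_0)$, and we let $t\nearrow t_0$ in (4.2).
\qed

\section{A testing procedure and a rigidity property}\label{S5}
For solutions of (2.1) we introduce the nonnegative quantity
\[
\Df:=W-2\nu_0\frac{\sigma\vp}{r}=\Big(\sigma-\nu_0\frac{\vp}{r}\Big)^2+(q-\nu_0^2)\frac{\vp^2}{r^2}.
\]
It measures the defect in an almost monotone dependence of the dissipation on the radius.

\begin{lem}\label{L5.1}
Let $S>1$, let $v$ solve (2.1) in $B_{SR}\times(0,1)$, and let $P(\varrho):=W(B_\varrho\times(0,1))$. Then
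\[
\int_0^1\!\!\int_{R<r<SR}\Big(\frac Rr\Big)^{2\nu_0}\Df
\le S^{-2\nu_0}P(SR)-P(R)+\int_{B_{SR}}|v(\cdot,0)|^2+CP(SR)^{1/2}\|F\|_{L^2(B_{SR}\times(0,1))}.
\]
\end{lem}
\proof
We multiply (2.3) by $\omega:=(\min\{1,(R/r)^{2\nu_0}\}-S^{-2\nu_0})_+$, integrate, and drop the term at time $1$. It remains to note that
\[
\iint(W\omega+\vp\sigma\omega_r)=P(R)-S^{-2\nu_0}P(SR)+\iint_{R<r<SR}\Big(\frac Rr\Big)^{2\nu_0}\Df,
\]
and that $|\na(\omega v)|^2\le CW$.
\qed

If $\Df$ is small on a large region, then $v$ is close to the singular state, whatever the coefficient may be.

\begin{lem}\label{L5.2}
Given $K>0$ and $\eta>0$, there are $L\ge1$, $c_L>0$ and an integer $M\ge20L$ with the following property. Let $\nu_0\le\nu\le\nu_0+\frac1M$, let $v$ solve (2.1) in $Q_M$, and let $W$ be extended to a nonnegative function on $\R^3\times(-\infty,0)$. Assume that $W(\{1<r<2\}\times(-1,0))=1$, that
\begin{equation}\tag{5.1}
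W(Q_S)\le KS^{7/2}\quad\mbox{and}\quad W(B_1\times(-S^2,0))\le KS^{2+\nu_0}\qquad\mbox{for all }S\ge1,
\end{equation}
and that $\Df(Q_M\cap\{r>1\})+|F|^2(Q_M)\le K/M$. Then for one choice of sign, the functions
\[
\tilde\vp(x,t):=\pm c_L\vp(Lx,L^2t)\quad\mbox{and}\quad\tilde W(x,t):=c_L^2L^2W(Lx,L^2t)
\]
satisfy ${\rm dist}(\tilde\vp,\tilde W)\le\eta$.
\end{lem}
\proof
Consider a sequence of such solutions with $M\to\infty$. Along a subsequence, $\vp_M\to\vp$ in each $L^2(Q_S)$ and $y_M\rightharpoonup\bar y$. In $\{r>1\}$, the smallness of $\Df$ gives $\sigma_M\to\nu_0\vp/r$ and $q_M\vp_M\to\nu_0^2\vp$ strongly in $L^2$ on bounded sets. So we can pass to the limit in (2.2) and in (2.4), the contribution of $F$ tending to zero. For $g:=r^{1/2-\nu_0}\vp$ we obtain
\[
rg_r=-\bar yg\qquad\mbox{and}\qquad r^2g_t=-2\nu_0\bar yg\qquad\mbox{for }r>1,\ t<0.
\]
Thus $rg_t=2\nu_0g_r$, so that $g=f(r^2+4\nu_0t)$ for some $f\in W^{1,2}_{loc}(\R)$, and $2r^2|f'|\le\frac32|f|$. Each level set of $r^2+4\nu_0t$ contains points with arbitrarily large $r$. Hence $f'=0$.

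It follows that $\vp=\pm c\,r^{\nu_0-1/2}$ for $r>1$, and that $W_M\to2\nu_0^2c^2r^{2\nu_0-3}$ in $L^1$ on bounded subsets of $\{r>1\}$. The normalization determines $c=c(\nu_0)>0$. Given $L$, we put $c_L:=c^{-1}L^{1/2-\nu_0}$. The contribution of $\{r>1/L\}$ to ${\rm dist}(\tilde\vp_M,\tilde W_M)$ then tends to zero, because the first bound in (5.1) controls the tails uniformly. By the second bound,
\[
\tilde W_M(B_{1/L}\times(-S^2,0))\le CKL^{-\nu_0}S^{2+\nu_0}\qquad\mbox{for all }S\ge1.
\]
Since $\nu_0^2\tilde\vp^2\le r^2\tilde W$, we conclude that $\limsup{\rm dist}(\tilde\vp_M,\tilde W_M)\le C(1+K)L^{-\nu_0}$. We fix $L$ so that this is less than $\eta$. Then the conclusion cannot fail for arbitrarily large $M$.
\qed

\section{Selecting a scale and passing to the limit}\label{S6}
For $b\in(0,1)$ and $f\ge0$, let
\[
[f]:=\sup_{R>0}R^{-b}f(B_R\times(0,1)).
\]
We study sequences of radial solutions to
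\begin{equation}\tag{6.1}
\left\{\begin{array}{ll}
v_{jt}=\div(\gamma(\Theta_j):\na v_j+F_j),\quad\Theta_{jt}=D\Delta\Theta_j+W_j+g_j\quad&\mbox{in }\Om_j\times(0,1),\\[1mm]
v_j=0,\quad\Theta_j=0&\mbox{on }\pa\Om_j\times(0,1),\\[1mm]
v_j(\cdot,0)=v_0,\quad\Theta_j(\cdot,0)=A_j\theta_0&\mbox{in }\Om_j.
\end{array}\right.
\end{equation}
Here the $\Om_j$ are centered balls with radii tending to infinity, $A_j\to\infty$, and $v_0,\theta_0$ are as in (1.3). The heat equation is understood in the Duhamel sense. The following is the core of both theorems.

\begin{prop}\label{P6.1}
Let $\nu_0\in(0,\frac12)$, $D=D_0$ and $b_0\in(2\nu_0,1]$. There are $b\in(2\nu_0,b_0)$ and a law fulfilling (1.2) and (3.1) such that no sequence as in (6.1) satisfies
\begin{equation}\tag{6.2}
[W_j]<\infty,\qquad\iint(|F_j|^2+|g_j|)\to0\qquad\mbox{and}\qquad\big[|F_j|^2+|g_j|\big]=o\big(1+[W_j]\big).
\end{equation}
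\end{prop}
\proof
Let $\eta$ be as in Proposition \ref{P4.4}, and let $K=K(\nu_0)$ be the constant found in Step 3 below. Take $L$, $c_L$ and $M$ from Lemma \ref{L5.2}. We choose $b$, then $b'$, and then the law, in such a way that
\begin{equation}\tag{6.3}
2\nu_0<2\nu<b'<b<b_0,\qquad M^4(M^{b-2\nu_0}-1)\le\tfrac12,\qquad\nu\le\nu_0+\tfrac1M.
\end{equation}
Suppose that (6.2) holds. We pass to subsequences freely.

{\em Step 1: Decomposing the temperature.} By (2.3), $\iint W_j\le C$. We write
\begin{equation}\tag{6.4}
\Theta_j=A_jh_j+G*(W_j+g_j).
\end{equation}
Then $h_j$ is caloric with initial value $\theta_0$, and differs from the Dirichlet heat flow of $\theta_0$ by $O(1/A_j)$ in $L^\infty L^1$. So $h_j$ converges to $h:=e^{tD\Delta}\theta_0$, with all derivatives, on compact subsets of $\R^3\times[0,1]$. The function $-h_r/r$ solves the radial heat equation in five dimensions. By (1.3), it follows that
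\begin{equation}\tag{6.5}
h_r<0\ \mbox{ for }r>0,\ t>0,\qquad\mbox{and}\qquad h_{rr}(0,t)<0\ \mbox{ for }t\in[0,1].
\end{equation}

{\em Step 2: We have $[W_j]\to\infty$.} We apply Lemma \ref{L3.1} with $N_j=A_j$ and $\theta_j=\Theta_j/A_j$. By (6.4) and Lemma \ref{L3.2}, its hypotheses hold with $\vartheta=h_r$. Hence the limit $\vp$ satisfies (H) for all $r>0$ and $t\in(0,1)$. It belongs to $L^2((0,1);W^{1,2}(\R^3))$ and has initial value $\vp_0$. By Hardy's inequality such a solution is unique, and the Hankel transform represents it as
\[
r^{1/2}\vp(r,t)=\frac1{2t}\int_0^\infty e^{-(r^2+s^2)/4t}I_\nu\Big(\frac{rs}{2t}\Big)\vp_0(s)s^{3/2}ds,
\]
where $I_\nu$ is the modified Bessel function. As $r\searrow0$, the ratio $\vp/\vp_*$ thus converges, locally uniformly in $t$, to a positive multiple of
\[
t^{-1-\nu}\int_0^\infty e^{-s^2/4t}\vp_0(s)s^{\nu+3/2}ds.
\]
By analyticity and injectivity of the Laplace transform, this is nonzero on some subinterval of $(0,1)$. Writing $P_j(R):=W_j(B_R\times(0,1))$, we obtain $\liminf P_j(R)\ge cR^{2\nu}$ for all small $R$. Since $b>2\nu$, the claim follows.

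{\em Step 3: Choosing a radius and a time.} Pick $R=R_j$ such that $P:=P_j(R)\ge(1-\frac1j)[W_j]R^b$. As $P$ is bounded, $R\to0$. Moreover $P/R\to\infty$, and uniformly in $S>0$,
\begin{equation}\tag{6.6}
P_j(SR)\le(1+o(1))S^bP,\qquad(|F_j|^2+|g_j|)(B_{SR}\times(0,1))\le o(1)S^bP.
\end{equation}
Lemma \ref{L5.1}, with $S=2$ and with $S=M$, gives for large $j$
\begin{equation}\tag{6.7}
P_j(2R)\ge(2^{2\nu_0}-o(1))P\qquad\mbox{and}\qquad\int_0^1\!\!\int_{R<r<MR}\Df_j\le M^{-3}P,
\end{equation}
where we used (6.3). Early times are negligible. Indeed, multiplying (2.3) by $e^{-r/R}$ and using Gronwall's lemma and (6.6), we find that
\[
\int_0^{M^2R^2}\!\!\int_{B_{2R}}W_j\le C(M)\Big\{R^3+\iint|F_j|^2e^{-r/R}\Big\}=o(P).
\]
Let $\mathcal T:=\{1-kR^2:\ k=0,1,\dots\}\cap[M^2R^2,1]$ and $X_0(t):=W_j(\{R<r<2R\}\times(t-R^2,t))$. Then $\sum_{\mathcal T}X_0\ge c_1P$ for large $j$, with $c_1=c_1(\nu_0)>0$.

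With $S$ running through $1,2,4,\dots$, we define
\begin{align*}
X_1(t)&:=\sum_S\Big\{S^{-7/2}W_j(Q_{SR}(t))+S^{-2-\nu_0}W_j\big(B_R\times(t-S^2R^2,t)\big)\Big\},\\
X_2(t)&:=\Df_j\big(Q_{MR}(t)\cap\{r>R\}\big),\\
X_3(t)&:=\sum_SS^{-7/2}(|F_j|^2+|g_j|)(Q_{SR}(t)),\\
X_4(t)&:=\sum_SS^{b'}W_j\big(B_{R/S}\times(t-M^2R^2,t)\big),\\
X_5(t)&:=R^2.
\end{align*}
The intervals $(t-S^2R^2,t)$, $t\in\mathcal T$, overlap at most $S^2$ times. By (6.6) and (6.7), we therefore have $\sum_{\mathcal T}X_i\le\Sigma_i$ with positive numbers
\[
\Sigma_1=C(\nu_0)P,\quad\Sigma_2=P/M,\quad\Sigma_3=o(P),\quad\Sigma_4=C(M,b,b')P,\quad\Sigma_5=1.
\]
Comparing sums over $\mathcal T$, we find $t_j\in\mathcal T$ such that
\begin{equation}\tag{6.8}
\sum_{i=1}^5\frac{X_i(t_j)}{\Sigma_i}\le\frac{5X_0(t_j)}{c_1P}.
\end{equation}
Let $\alpha_j^2:=X_0(t_j)/R^3$. The term $i=5$ in (6.8) shows that $\alpha_j^2\ge c_1P/(5R)\to\infty$. The terms $i=1,2,3$ show that for large $j$, the function $\alpha_j^{-1}v_j(Rx,t_j+R^2t)$ satisfies the hypotheses of Lemma \ref{L5.2}, with a constant $K$ depending only on $\nu_0$.

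{\em Step 4: The limit.} Let $\ell_j:=LR$ and $\tilde\alpha_j:=\alpha_j/c_L$, and define
\[
\tilde v_j(x,t):=\pm\tilde\alpha_j^{-1}v_j(\ell_jx,t_j+\ell_j^2t),\qquad
(\tilde W_j,\tilde g_j)(x,t):=\ell_j^2\tilde\alpha_j^{-2}(W_j,g_j)(\ell_jx,t_j+\ell_j^2t),
\]
with the sign from Lemma \ref{L5.2}. Then ${\rm dist}(\tilde\vp_j,\tilde W_j)\le\eta$. By (6.8), $\tilde v_j$ solves (2.1) in $Q_{20}$ with a forcing that tends to $0$ in $L^2$. Moreover, for $S\ge1$ and $s\le1$,
\begin{equation}\tag{6.9}
\tilde W_j(Q_S)\le CS^{7/2},\qquad|\tilde g_j|(Q_S)\le o(1)S^{7/2},\qquad\tilde W_j(B_s\times(-400,0))\le Cs^{b'}.
\end{equation}
Let $(\vp,\sigma,W)$ be a limit as in Lemma \ref{L3.1} i), with $\tilde W_j\rightharpoonup W$ on all of $\R^3\times(-\infty,0)$. By the last bound in (6.9), $W$ has no mass on the axis in $Q_{20}$. By lower semicontinuity, ${\rm dist}(\vp,W)\le\eta$.

According to (6.4), the temperature in the new variables equals
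\[
A_jh_j(0,t_j)+A_j\ell_j^2\,\hat h_j+\tilde\alpha_j^2\,G*(\tilde W_j+\tilde g_j),\qquad
\hat h_j(x,t):=\frac{h_j(\ell_jx,t_j+\ell_j^2t)-h_j(0,t_j)}{\ell_j^2}.
\]
By (6.5), $\hat h_j\to-c_2(r^2+6Dt)$ in $C^1(\overline{Q_{20}})$ with some $c_2>0$. Let $N_j:=A_j\ell_j^2+\tilde\alpha_j^2\to\infty$, and assume that $\tilde\alpha_j^2/N_j\to\omega\in[0,1]$. By Lemma \ref{L3.2}, we may apply Lemma \ref{L3.1} ii) with
\[
\vartheta=-2c_2(1-\omega)r-\frac{\omega}{D}J.
\]
This is negative wherever $r>0$ and $J>0$. Hence $(\vp,\sigma,W)$ is a limit state.

Proposition \ref{P4.4} now gives $W(B_s\times(-\frac12,0))\ge cs^{2\nu}$ for all $s<\frac12$. Since $2\nu<b'$, this contradicts (6.9).
\qed

\section{Elastic and thermal stresses. Proof of Theorems \ref{T1.1} and \ref{T1.2}}\label{S7}
If either theorem failed, there would be counterexamples with $A_j\to\infty$ and $\eps_jA_j\to0$. We replace $u$ and $\Theta$ by $\eps^{-2}u(\eps x,\eps^2t)$ and $\Theta(\eps x,\eps^2t)$, and put $v=u_t$. This turns (1.1), (1.4) into (6.1), with $\Om_j=\Om/\eps_j$ and
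\begin{equation}\tag{7.1}
F=\eps^2E(\Theta):\na u-\eps\beta\Theta I,\qquad g=-\eps\beta\Theta\,\div v.
\end{equation}
Here and below we omit the index $j$. As $u(\cdot,0)=0$, we have
\begin{equation}\tag{7.2}
|\na u(x,t)|^2\le C\int_0^tW(x,s)\,ds\qquad\mbox{for }t\le1.
\end{equation}
It remains to verify (6.2).

\medskip\noindent
{\sc Proof} of Theorem \ref{T1.2}.\quad
Let $b_0:=\min\{1-\frac3s,3-\frac6p\}$ and $\nu_0\in(0,\frac{b_0}2)$, and take $b$ and the law from Proposition \ref{P6.1}. Since $\beta=0$, (2.3) and (7.2) give $\iint W\le C$, $\iint|F|^2\le C\eps^4$ and $[|F|^2]\le C\eps^4[W]$. So it suffices to show that $[W]<\infty$ if one of the two integrals in the theorem is finite.

In the first case, H\"older's inequality gives $W(B_R\times(0,1))\le CR^{3-6/p}$. In the second case, we test the heat equation by a cutoff function to obtain
\[
W(B_R\times(0,1))\le CR^{-2}\int_0^2\!\!\int_{B_{2R}}\Theta\le CR^{1-3/s}\qquad\mbox{for }R\le1.
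\]
These constants may depend on $j$. Thus (6.2) holds, which contradicts Proposition \ref{P6.1}.
\qed

To include thermal expansion, we need a bound for $W$ which is local in time. The point of the next lemma is that $m$ exceeds $\frac12$.

\begin{lem}\label{L7.1}
There are $\nu_0\in(0,\frac12)$, $m\in(\frac12,1)$ and $C>0$ such that each solution of (2.1) in a centered ball, with zero boundary values, satisfies
\[
\int_0^{t_1}\!\!\int\frac{W}{(t_1-t+r^2)^m}\le C\int\frac{|v(\cdot,0)|^2}{r^{2m}}+C\int_0^{t_1}\!\!\int\frac{|F|^2}{(t_1-t+r^2)^m}
\]
for all $t_1$ in its interval of existence.
\end{lem}
\proof
Let $\tau:=t_1-t$, $z:=r^2/\tau$, $\zeta:=\vp/r$ and
\[
X(z):=-\min\Big\{\frac z4,\,m+\frac1z\Big\},\qquad\Phi:=\tau^{-m}\exp\int_0^z\frac{X(s)}{s}\,ds.
\]
Then $\Phi$ is comparable to $(\tau+r^2)^{-m}$, with $r\Phi_r=2X\Phi$ and $\tau\Phi_t=(m+X)\Phi$. We multiply (2.3) by $\Phi$, and add the identity $0=4\pi\int(r\vp^2\Phi k(z))_r\,dr$ with some $k\in C_0^\infty((0,\infty))$. This gives
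\[
\frac12\frac{d}{dt}\int\vp^2\Phi=\int\Big\{-\big(\sigma+(X-k)\zeta\big)^2+V\zeta^2\Big\}\Phi-\int\langle F,\na(\Phi v)\rangle,
\]
where
\[
V:=\frac z2(m+X)+X^2+(k-y)^2-\frac94+2zk'.
\]
Consider first the limiting values $m=\nu_0=\frac12$, for which $|y|\le\sqrt2$. Then
\[
V\le V_0+2\sqrt2|k|+k^2+2zk',\qquad
V_0(z):=\left\{\begin{array}{ll}-\frac1{16}(z-2)^2,&z\le1+\sqrt5,\\[1mm]-\frac12+\frac1z+\frac1{z^2},\quad&z\ge1+\sqrt5.\end{array}\right.
\]
The function $V_0$ is nonpositive, and uniformly negative away from $z=2$. Let $k$ be a small positive multiple of a function $k_1\in C_0^\infty((1,3))$ with $k_1(2)=0$ and $k_1'(2)=-1$. Then $\sup_{z,y}V<0$.

This inequality persists for some $m>\frac12$ and $\nu_0<\frac12$, because $X$ and $z(m+X)$ depend continuously on $m$, uniformly in $z$. The expression in braces is then at most $-cW$. Since $|\na(\Phi v)|\le C\Phi W^{1/2}$, Young's inequality and an integration in time complete the proof.
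\qed

We fix these values of $\nu_0$ and $m$. For $f\ge0$ on $\R^3\times\R$ and $\alpha>0$, let
\[
\|f\|_\alpha:=\sup_{x,t,R}\ \min\{R,1\}^{-\alpha}f\big((x+B_R)\times(t-R^2,t)\big).
\]
The following are potential estimates of the type found in \cite{A}.

\begin{lem}\label{L7.2}
We have $\|(G*f)^2\|_{4m-1}\le C\|f\|_{2m}^2$ and $[(G*f)^2]\le C\|f\|_{2m}[f]$ for all $f\ge0$ supported in $\R^3\times[0,1]$.
\end{lem}
\proof
We use $G\le Cd^{-3}$ and $d^{-3}*d^{-3}\le Cd^{-1}$. As $2m>1$, for $0\le\tilde f\le f$ these give
\begin{equation}\tag{7.3}
\iint(d^{-3}*\tilde f)^2\le C\iint\tilde f\cdot(d^{-1}*\tilde f)\le C\|f\|_{2m}\iint\tilde f.
\end{equation}
If $\tilde f$ is supported in a set of parabolic diameter $CR$ with $R\le1$, then the last bound improves by a factor $R^{2m-1}$.

For cylinders of radius $R\ge1$, the first claim follows from (7.3). For $R<1$, the part of $f$ within distance $4R$ of the cylinder contributes at most $C\|f\|_{2m}^2R^{4m-1}$. The potential of the remaining part is bounded by $C\|f\|_{2m}R^{2m-3}$ on the cylinder, which gives the same contribution.

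For the second claim, let $f_0:=f{\bf1}_{\{r<4R\}}$ and $f_i:=f{\bf1}_{\{2^{i+1}R\le r<2^{i+2}R\}}$ for $i\ge1$. For $i\ge1$ and fixed $t$, the values of $d^{-3}*f_i$ on $B_{2^iR}$ are comparable. Hence by (7.3),
\[
\iint_{B_R\times\R}(d^{-3}*f_i)^2\le C2^{-3i}\|f\|_{2m}[f](2^iR)^b\qquad\mbox{for all }i\ge0.
\]
We take square roots and sum over $i$.
\qed

\noindent
{\sc Proof} of Theorem \ref{T1.1}.\quad
With $\nu_0$ from Lemma \ref{L7.1} and $b_0=1$, take $b$ and the law from Proposition \ref{P6.1}. By Lemma \ref{L2.4}, it suffices to bound $T_{max}$. So suppose that the rescaled solutions are classical on $[0,1]$. Then each $W$ is bounded, and in particular $[W]<\infty$.

For $T\le1$, let $f:=(W+\eps^2\Theta^2){\bf1}_{\{0<t<T\}}$ and $Y(T):=\|f\|_{2m}$. All norms in this paragraph refer to $0<t<T$. Since $W+g\le Cf$, the comparison principle gives
\begin{equation}\tag{7.4}
0\le\Theta\le A\,e^{tD\Delta}\theta_0+C\,G*f.
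\end{equation}
By Lemma \ref{L7.2}, it follows that $\|\Theta^2\|_{4m-1}\le C(A^2+Y^2)$. We have $4m-1>2m$ and $m<1$. Thus (7.1) and (7.2) yield
\[
\sup_{t_1\le T}\int_0^{t_1}\!\!\int|F|^2\big\{1+(t_1-t+r^2)^{-m}\big\}\le C\eps^4Y+C\eps^2(A^2+Y^2).
\]
Together with (2.3) and Lemma \ref{L7.1}, this controls the part of $\|W\|_{2m}$ that comes from cylinders with $R\ge1$ or with center satisfying $|x|\le2R$. If $R<1$ and $|x|>2R$, then $Q_{2|x|}(t)$ contains $c|x|^2/R^2$ disjoint rotated copies of the cylinder. As $W$ is radial and $2m\le2$, these cylinders obey the same bound. Therefore
\[
Y\le C\big(1+\eps^4Y+\eps^2A^2+\eps^2Y^2\big),
\]
with $C$ independent of $j$ and $T$. The function $Y$ is continuous with $Y(0)=0$, and $\eps A\to0$. Hence $Y(1)\le C$ for large $j$.

It follows that $\iint(|F|^2+\eps^2\Theta^2)\to0$. Moreover, (7.4) and Lemma \ref{L7.2} give
\[
[\eps^2\Theta^2]\le C\eps^2A^2+C\eps^2\big([W]+[\eps^2\Theta^2]\big),
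\]
so that $[\eps^2\Theta^2]=o(1+[W])$. Finally, $[|\na u|^2]\le C[W]$ by (7.2), and $|g|\le C\eps\Theta W^{1/2}$. So (6.2) holds, which contradicts Proposition \ref{P6.1}.
\qed

\begin{thebibliography}{99}
\footnotesize
\bibitem{A} D.R.~Adams. A note on Riesz potentials. {\em Duke Math. J.}, 42:765--778, 1975.
\bibitem{AS} D.G.~Aronson and J.~Serrin. Local behavior of solutions of quasilinear parabolic equations. {\em Arch. Rational Mech. Anal.}, 25:81--122, 1967.
\bibitem{B} G.E.~Backus. Long-wave elastic anisotropy produced by horizontal layering. {\em J. Geophys. Res.}, 67:4427--4440, 1962.
\bibitem{BaG} P.~Baras and J.A.~Goldstein. The heat equation with a singular potential. {\em Trans. Amer. Math. Soc.}, 284:121--139, 1984.
\bibitem{BG} D.~Blanchard and O.~Guib\'e. Existence of a solution for a nonlinear system in thermoviscoelasticity. {\em Adv. Differential Equations}, 5:1221--1252, 2000.
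\bibitem{CLW} L.~Claes, J.~Lankeit and M.~Winkler. A model for heat generation by acoustic waves in piezoelectric materials: Global large-data solutions. arXiv:2411.14900.
\bibitem{D} C.M.~Dafermos. Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity. {\em SIAM J. Math. Anal.}, 13:397--408, 1982.
\bibitem{DH} C.M.~Dafermos and L.~Hsiao. Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity. {\em Nonlinear Anal.}, 6:435--454, 1982.
\bibitem{DG} E.~De Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. {\em Boll. Un. Mat. Ital. (4)}, 1:135--137, 1968.
\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. {\em Math. Z.}, 257:193--224, 2007.
\bibitem{DK} H.~Dong and D.~Kim. On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients. {\em Arch. Ration. Mech. Anal.}, 199:889--941, 2011.
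\bibitem{LSU} O.A.~Lady\v{z}enskaja, V.A.~Solonnikov and N.N.~Ural'ceva. {\em Linear and quasi-linear equations of parabolic type}. Amer. Math. Soc., Providence, 1968.
\bibitem{MG} C.~Ma and B.~Guo. Large-data solutions in multi-dimensional thermoviscoelasticity with temperature-dependent viscosities. arXiv:2603.09594.
\bibitem{Me} F.~Meyer. Global smooth solutions in a one-dimensional thermoviscoelastic model with temperature-dependent parameters. arXiv:2602.05621.
\bibitem{MW} F.~Meyer and M.~Winkler. Large-data global solutions to a quasilinear model for viscous acoustic wave propagation in a non-isothermal setting. arXiv:2602.04001.
\bibitem{Mo} C.~Mooney. Finite time blowup for parabolic systems in two dimensions. {\em Arch. Ration. Mech. Anal.}, 223:1039--1055, 2017.
\bibitem{MT} F.~Murat and L.~Tartar. $H$-convergence. In {\em Topics in the mathematical modelling of composite materials}, pages 21--43. Birkh\"auser, Boston, 1997.
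\bibitem{NS} J.~Ne\v{c}as and M.~\v{S}t\'{\i}pl. A paradox in the theory of linear elasticity. {\em Apl. Mat.}, 21:431--433, 1976.
\bibitem{PZ} I.~Paw\l{}ow and W.M.~Zaj\c{a}czkowski. Global regular solutions to three-dimensional thermo-visco-elasticity with nonlinear temperature-dependent specific heat. {\em Commun. Pure Appl. Anal.}, 16:1331--1371, 2017.
\bibitem{RZ} R.~Racke and S.~Zheng. Global existence and asymptotic behavior in nonlinear thermoviscoelasticity. {\em J. Differential Equations}, 134:46--67, 1997.
\bibitem{R} T.~Roub\'{\i}\v{c}ek. Thermo-visco-elasticity at small strains with $L^1$-data. {\em Quart. Appl. Math.}, 67:47--71, 2009.
\bibitem{Sh} Y.~Shibata. Global in time existence of small solutions of nonlinear thermoviscoelastic equations. {\em Math. Methods Appl. Sci.}, 18:871--895, 1995.
\bibitem{W1} M.~Winkler. Large-data solutions in one-dimensional thermoviscoelasticity involving temperature-dependent viscosities. arXiv:2504.20480.
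\bibitem{W2} M.~Winkler. Large-data regular solutions in a one-dimensional thermoviscoelastic evolution problem involving temperature-dependent viscosities. arXiv:2504.20473.
\bibitem{W3} M.~Winkler. Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity. arXiv:2602.03997.
\bibitem{W4} M.~Winkler. Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity. arXiv:2602.05964.
\end{thebibliography}
\end{document}
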